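\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Low energy spectrum of the XXZ chain in a magnetic field:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Del Vecchio, Fr\"ohlich, Pizzo and Ranallo locates the lowest eigenvalues of the open $XXZ$ chain in a longitudinal magnetic field, near the Ising limit and uniformly in the number of sites. An elementary proof is given here, with explicit constants and, for the antiferromagnet, in a larger range of fields. The ferromagnetic case follows from one operator inequality. The antiferromagnetic case is reduced to a bound on one number: the $\ell^1$-norm, in a suitable basis, of the vector obtained by annihilating a domain wall in the ground state. A commutator identity and continuity in the coupling constant give this bound. No expansion, iteration or fixed-point equation is needed.
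\end{abstract}

\section{Introduction}

This paper concerns the spin-$1/2$ $XXZ$ chain with open ends, in a magnetic field $h$ along the $z$-axis, when the perpendicular coupling $t$ is small compared to the Ising coupling $J$. Del Vecchio, Fr\"ohlich, Pizzo and Ranallo \cite{DFPR} proved that the gaps at the bottom of the Ising spectrum persist, up to errors $\mathcal{O}(|t|)$ that do not depend on the length of the chain. Their proof refines the local Lie-Schwinger block-diagonalization of \cite{FP}. It performs one conjugation for each interval of a coarse-grained lattice and controls all the resulting effective potentials by induction. Our purpose is to prove their theorem directly.

The closest relative of our argument is the method of Kirkwood and Thomas \cite{KT}. It was simplified by Datta and Kennedy \cite{DK1}, who also applied it to the periodic antiferromagnetic $XXZ$ chain without a field \cite{DK2}. Yarotsky \cite{Y1} extended it to general weak perturbations of on-site Hamiltonians; see also \cite{BDL}. These works write the ground state as the exponential of a sum over clusters, and solve a nonlinear system for the cluster amplitudes by a power series or a contraction. Yarotsky then applies creation operators to the ground state to obtain a basis, and derives the gap from a relative bound in the associated $\ell^1$-norm. We take this basis, this norm and the form of the relative bound from his work; see \cite[Sect.~2]{Y2} for a summary.

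The step that we believe to be new is to dispense with the construction of the ground state. The relative bound requires only that annihilation operators be small on the ground state. Conversely, this smallness follows from the relative bound, through an identity of the kind called a \emph{pull-through formula} in quantum field theory (see, e.g., \cite{Fr}). Continuity in $t$, a familiar device in proofs of gap stability (see, e.g., \cite{BH}), then yields both statements.

We work with the domain-wall variables of Kramers and Wannier. These are avoided in \cite{DFPR}, where it is noted that they make the magnetic term non-local. This causes no difficulty below, because the magnetization is conserved and is bounded in terms of the number of walls. For other approaches to the antiferromagnet, we refer to \cite{NSY} for gap stability in the presence of a broken discrete symmetry, and to \cite{GDT} for a Bethe ansatz study of the open chain. For the ferromagnet we use the standard domination of the exchange term by the Ising term; much finer results on that model can be found in \cite{KN,FS}.

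\subsection{Definition of the model}

Let $\Lambda=\{1,\dots,N\}$ with $N\ge2$ (the case $N=1$ is trivial), and let $\sigma_i^x,\sigma_i^y,\sigma_i^z$ be the Pauli matrices acting on the $i$-th factor of $(\mathbb{C}^2)^{\otimes N}$. For $J\ne0$, $h>0$ and $t\in\mathbb{R}$, the Hamiltonian is
\begin{equation}\label{ham}
K_\Lambda:=-J\sum_{i=1}^{N-1}\sigma_i^z\sigma_{i+1}^z+\frac t2\sum_{i=1}^{N-1}(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y)-hM,\qquad M:=\sum_{i=1}^N\sigma_i^z .
\end{equation}
We label the bond $\{b,b+1\}$ by $b\in B:=\{1,\dots,N-1\}$ and set
\begin{equation}\label{nT}
n_b:=\tfrac12(1+\sigma_b^z\sigma_{b+1}^z),\qquad
T_b:=\tfrac12(\sigma_b^x\sigma_{b+1}^x+\sigma_b^y\sigma_{b+1}^y)=\sigma_b^x\sigma_{b+1}^x(1-n_b).
\end{equation}
Thus $n_b$ projects onto parallel spins, while $T_b$ exchanges antiparallel spins and vanishes on parallel ones. Both operators commute with $M$, and
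\begin{equation}\label{ham2}
K_\Lambda=J(N-1)-2J\sum_{b\in B}n_b+t\sum_{b\in B}T_b-hM .
\end{equation}

\subsection{Statement of the result and plan of the paper}

\begin{main}
Let $E_1\le E_2\le E_3\le\dots$ be the eigenvalues of $K_\Lambda$, repeated according to multiplicity.
\begin{itemize}
\item[(a)] If $J>0$, $N>\frac Jh+\frac32$ and $|t|<2J$, then $E_1$ is non-degenerate and
\[
E_2-E_1\ge 2J+2h-|t| .
\]
\item[(b)] If $J<0$, $h<|J|$ and $|t|\le\frac1{20}(|J|-h)$, then
\begin{align*}
&\text{for $N$ odd:}&|E_2-E_1-2h|&\le2|t|,&E_3-E_1&\ge2|J|-14|t|;\\
&\text{for $N$ even:}&E_2-E_1&\le2|t|,&E_3-E_1&\ge2|J|-2h-14|t|.
\end{align*}
\end{itemize}
\end{main}

\begin{rem}
This contains the main theorem of \cite{DFPR}, in which (b) is stated for $h<|J|/2$ and the constants implicit in $\mathcal{O}(\cdot)$ may depend on $J$ and $h$. To recover that formulation of (b), put $\Delta:=2|J|$ for odd $N$ and $\Delta:=2|J|-2h$ for even $N$. For $t\neq0$, the interval $[E_1,E_1+\Delta-15|t|]$ contains $E_1$ and $E_2$ but not $E_3$, so its spectral projection has rank $2$. (At $t=0$ the right endpoint has to be excluded.) For odd $N$, the two eigenvalues are distinct as soon as $|t|<h$.
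\end{rem}

\begin{rem}
It is remarked in \cite{DFPR} that the block-diagonalization also applies to other short-range perturbations of the Ising chain. We treat only the Hamiltonian \eqref{ham}, for which the theorem is stated there, and we use its symmetries.
\end{rem}

\noindent{\bf Summary of contents.}
In Sect.~\ref{strategy} we pass to domain walls and introduce the basis and the norm used for the antiferromagnet. Sect.~\ref{norms} contains the uniform estimate, Proposition~\ref{key}. In Sect.~\ref{gaps} we prove the two parts of the theorem. The external tools are three facts about Hermitian matrices: the Perron-Frobenius theorem, the continuity of the eigenprojection of a simple eigenvalue, and the min-max principle.

\medskip
\noindent{\bf Notation}

\smallskip
\noindent 1) A \emph{configuration} is a tensor product of the eigenvectors $|\!\uparrow\rangle$, $|\!\downarrow\rangle$ of $\sigma^z$.

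\noindent 2) The number of elements of a set $X$ is written $|X|$.

\section{Proof strategy}\label{strategy}

In this section and the next, $J<0$. Conjugation by $\prod_{i\text{ even}}\sigma_i^z$ changes the sign of $t$, so we may and do assume that $t\le0$.

\subsection{Domain walls}

We set aside the magnetic term and the exchange term of the first bond:
\begin{equation}\label{split}
K_\Lambda=J(N-1)+H-hM+tT_1,\qquad H:=2|J|\sum_{b\in B}n_b+t\sum_{c=2}^{N-1}T_c .
\end{equation}
From now on the index $c$ runs over $2,\dots,N-1$. The operators $H$, $M$ and $\sigma_1^z$ commute, so we can work in one of the two eigenspaces $\cH^\pm$ on which $\sigma_1^z=\pm1$. A configuration in this space is determined by its set $X\subseteq B$ of \emph{walls}, that is, of bonds with $n_b=1$. We denote it by $|X\rangle$. Every subset of $B$ occurs, and $|\emptyset\rangle$ is a N\'eel state.

Let $\tau_b:=\prod_{i>b}\sigma_i^x$, with $\tau_N=1$. For $b\in B$, this operator adds or removes the wall at $b$, and changes neither the other walls nor the first spin. Hence $a_b:=\tau_bn_b$ annihilates a wall at $b$, and $a_b^*$ creates one. These operators commute when they belong to different bonds, and
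\begin{equation}\label{algebra}
\begin{gathered}
(a_b^*)^2=0,\qquad a_b^*a_b=n_b=1-a_ba_b^*,\qquad \tau_b=a_b+a_b^*,\\
T_c=\tau_{c-1}\,a_ca_c^*\,\tau_{c+1}.
\end{gathered}
\end{equation}
In particular, $T_c$ commutes with $a_b$ and $a_b^*$ unless $|c-b|\le1$. Moreover, $H$ has the same matrix in $\cH^+$ and in $\cH^-$.

\subsection{The dressed basis}

The configurations that can be reached from $|\emptyset\rangle$ by repeated application of the operators $T_c$ span an $H$-invariant subspace, on which $M$ is constant. Let $e$ be the lowest eigenvalue of $H$ in this subspace. For $t<0$, the matrix of $H$ on the subspace is irreducible and has non-positive off-diagonal entries. By the Perron-Frobenius theorem, $e$ is simple there and has an eigenvector with strictly positive components. For $t=0$ it is simple too, with eigenvector $|\emptyset\rangle$. We therefore have a vector $\psi$, depending continuously on $t\le0$, with
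\begin{equation}\label{psi}
H\psi=e\psi,\qquad\langle\emptyset|\psi\rangle=1 .
\end{equation}
It has the magnetization of $|\emptyset\rangle$, and $e$ is the same in $\cH^+$ and in $\cH^-$.

For $X\subseteq B$ we put
\[
a_X^*:=\prod_{b\in X}a_b^*,\qquad\Psi_X:=a_X^*\psi .
\]
By \eqref{psi}, $\Psi_X$ equals $|X\rangle$ plus a combination of vectors $|Y\rangle$ with $Y\supsetneq X$. This triangular relation shows that the $\Psi_X$ form a basis, and that for every $k$
\begin{equation}\label{triangular}
\operatorname{span}\{\Psi_X:|X|\ge k\}=\operatorname{span}\{|X\rangle:|X|\ge k\}.
\end{equation}

\begin{defn}
For $v=\sum_Xv_X\Psi_X$ we set
\[
\|v\|_1:=\sum_X|v_X|,\qquad Dv:=\sum_X|X|\,v_X\Psi_X .
\]
The induced operator norm is $\|A\|_1=\max_X\|A\Psi_X\|_1$. We also define
\[
R:=H-e-2|J|D,\qquad \delta:=\max_{b\in B}\|a_b\psi\|_1 .
\]
\end{defn}

Note that $\|\psi\|_1=1$. Since the basis depends continuously on $t$, so does $\delta$, and $\delta=0$ at $t=0$. We shall show that $R$ is small relative to $D$ whenever $\delta\le\frac14$, and that this in turn forces $\delta<\frac14$.

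\section{Operator norms and control of the remainder}\label{norms}

\begin{lem}\label{local}
For every $b\in B$, $\|a_b^*\|_1\le1$. If $\delta\le\frac14$, then also $\|a_b\|_1\le\frac54$, and $\|T_c\|_1\le2$ for every $c$.
\end{lem}

\begin{proof}
The operator $a_b^*$ maps each $\Psi_X$ to a basis vector or to zero, which gives the first bound. For $b\notin X$, we have
\[
a_b\Psi_X=a_X^*\,a_b\psi,\qquad a_b\Psi_{X\cup\{b\}}=a_ba_b^*\Psi_X=\Psi_X-a_b^*a_X^*\,a_b\psi .
\]
These vectors have norms at most $\delta$ and $1+\delta$, respectively. Furthermore,
\[
\tau_b\Psi_X=\Psi_{X\cup\{b\}}+a_b\Psi_X,\qquad \tau_b\Psi_{X\cup\{b\}}=a_b\Psi_{X\cup\{b\}} .
\]
Hence $\|a_b\|_1$ and $\|\tau_b\|_1$ are at most $1+\delta\le\frac54$, and \eqref{algebra} gives $\|T_c\|_1\le(\frac54)^3<2$.
\end{proof}

\begin{prop}\label{key}
If $|t|\le|J|/20$, then for every vector $v$
\begin{equation}\label{relative}
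\|Rv\|_1\le12|t|\,\|Dv\|_1 .
\end{equation}
\end{prop}

\begin{proof}
Since $H\psi=e\psi$, every operator $A$ satisfies
\begin{equation}\label{comm}
(H-e)A\psi=[H,A]\psi .
\end{equation}
We use this identity once for creation and once for annihilation operators.

\smallskip
\noindent\emph{Step 1: if $\delta\le\frac14$, then \eqref{relative} holds.}
Take $A=a_X^*$ in \eqref{comm}. As $[\sum_bn_b,a_X^*]=|X|a_X^*$, we obtain
\[
R\Psi_X=t\sum_c\,[T_c,a_X^*]\psi .
\]
At most $3|X|$ of the commutators are non-zero, and each has norm at most $4$ by Lemma~\ref{local}. Thus $\|R\Psi_X\|_1\le12|t||X|$, which implies \eqref{relative}.

\smallskip
\noindent\emph{Step 2: if $\delta\le\frac14$ and $|t|\le|J|/20$, then $\delta\le\frac9{40}$.}
Take $A=a_b$ in \eqref{comm}, and put $v:=a_b\psi$. As $[n_b,a_b]=-a_b$, we obtain the pull-through formula
\[
2|J|\,(D+1)v=-Rv+t\sum_{c\,:\,|c-b|\le1}[T_c,a_b]\psi .
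\]
The left side has norm exactly $2|J|(\|Dv\|_1+\|v\|_1)$. By Lemma~\ref{local},
\[
\|[T_c,a_b]\psi\|_1\le\|T_c\|_1\,\delta+\|a_b\|_1\|T_c\|_1\le3 .
\]
Together with Step 1, this gives
\[
2|J|\,\|Dv\|_1+2|J|\,\|v\|_1\le12|t|\,\|Dv\|_1+9|t| .
\]
Since $12|t|\le2|J|$, it follows that $\|v\|_1\le9|t|/(2|J|)\le\frac9{40}$ for every $b$.

\smallskip
\noindent\emph{Conclusion.}
On the interval $-|J|/20\le t\le0$, the function $\delta$ is continuous and vanishes at $t=0$. By Step 2 it never takes the value $\frac14$. Hence $\delta<\frac14$ on the whole interval, and Step 1 applies.
\end{proof}

\section{Gap estimates and proof of the theorem}\label{gaps}

\subsection{The ferromagnetic case}

\begin{proof}[Proof of part (a)]
The configuration with all spins up is an eigenvector of $K_\Lambda$, with eigenvalue $E:=-J(N-1)-hN$. By \eqref{nT}, $\pm T_b\le1-n_b$. Therefore \eqref{ham2} gives
\[
K_\Lambda-E\ \ge\ (2J-|t|)\sum_{b\in B}(1-n_b)+h(N-M).
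\]
The right side is diagonal in the configurations. It vanishes when all spins are up, and equals $2hN>2J+2h$ when all are down. Any other configuration has a down spin and an antiparallel pair of neighbours, so it gives at least $2J-|t|+2h$. By the min-max principle, $E_1=E$ and $E_2\ge E+2J+2h-|t|$.
\end{proof}

\subsection{The antiferromagnetic case}

We assume the hypotheses of part (b), again with $t\le0$. Then Proposition~\ref{key} applies, and
\[
g:=2|J|-12|t|>2h .
\]
The next lemma bounds the excitation energies of $H$ in terms of the magnetization, which allows us to restore the field.

\begin{lem}\label{sector}
Let $u\in\cH^\pm$ satisfy $Hu=(e+\omega)u$ and $Mu=mu$. If $u$ is not a multiple of $\psi$, then
\[
\omega\ge g\,\max\{1,|m|-1\}.
\]
\end{lem}

\begin{proof}
Write $u=\sum_Xu_X\Psi_X$. The eigenvalue equation reads $(2|J|D-\omega)u=-Ru$, so by \eqref{relative}
\[
\sum_{X\ne\emptyset}\big(2|J||X|-\omega\big)|u_X|\le\|Ru\|_1\le12|t|\sum_{X\ne\emptyset}|X||u_X| .
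\]
That is, $\sum_{X\ne\emptyset}(g|X|-\omega)|u_X|\le0$. The coefficients $u_X$ in this sum do not all vanish. Hence $\omega\ge g|X|$ for some $X\ne\emptyset$ with $u_X\ne0$.

It remains to see that $|X|\ge|m|-1$. In the identity
\[
M=\tfrac12(\sigma_1^z+\sigma_N^z)+\sum_{b\in B}\tfrac12(\sigma_b^z+\sigma_{b+1}^z),
\]
a bond contributes $\pm1$ if it is a wall and $0$ otherwise. So every configuration with magnetization $m$ has at least $|m|-1$ walls. Since $u$ is a combination of such configurations, \eqref{triangular} shows that $u_Y=0$ whenever $|Y|<|m|-1$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\psi^\pm$ be the vectors \eqref{psi} in $\cH^\pm$. Complete them to a basis of $\cH^+\oplus\cH^-$ consisting of joint eigenvectors of $H$, $M$ and $\sigma_1^z$. This basis diagonalizes
\[
K':=H-e-hM .
\]
On a basis vector other than $\psi^\pm$, the eigenvalue of $K'$ is $\omega-hm$, where $m\equiv N\pmod2$ and $\omega$ obeys Lemma~\ref{sector}.

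\smallskip
\noindent\emph{Odd number of sites.}
Here $M\psi^\pm=\pm\psi^\pm$, so $\psi^\pm$ give the eigenvalues $\mp h$. For the other vectors,
\[
\omega-hm\ge
\begin{cases}
g-h&\text{if }m\le1,\\
(g-h)m-g\ge2g-3h&\text{if }m\ge3.
\end{cases}
\]
Since $2g-3h>g-h>h$, the two lowest eigenvalues of $K'$ are $-h$ and $h$, and the third is at least $g-h$.

\smallskip
\noindent\emph{Even number of sites.}
Here $M\psi^\pm=0$, so $\psi^\pm$ both give the eigenvalue $0$. For the other vectors,
\[
\omega-hm\ge
\begin{cases}
g-2h&\text{if }m\le2,\\
(g-h)m-g\ge g-2h&\text{if }m>2.
\end{cases}
\]
Since $g-2h>0$, the two lowest eigenvalues of $K'$ are both $0$, and the third is at least $g-2h$.

\smallskip
\noindent\emph{Conclusion.}
By \eqref{split}, $K_\Lambda$ equals $K'+tT_1$ plus a constant. The Hilbert space norm of $T_1$ is $1$. By the min-max principle, adding $tT_1$ moves each ordered eigenvalue by at most $|t|$, and hence each difference of two of them by at most $2|t|$. As $g-2|t|=2|J|-14|t|$, the four inequalities of part (b) follow.
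\end{proof}

\begin{thebibliography}{DFPR}

\bibitem[BDL]{BDL} S.~Bravyi, D.~DiVincenzo, D.~Loss, \emph{Polynomial-time algorithm for simulation of weakly interacting quantum spin systems}, Commun. Math. Phys. {\bf 284} (2008), 481--507; arXiv:0707.1894.

\bibitem[BH]{BH} S.~Bravyi, M.~B.~Hastings, \emph{A short proof of stability of topological order under local perturbations}, Commun. Math. Phys. {\bf 307} (2011), 609--627.

\bibitem[DK1]{DK1} N.~Datta, T.~Kennedy, \emph{Expansions for one quasiparticle states in spin 1/2 systems}, J. Stat. Phys. {\bf 108} (2002), 373--399; arXiv:cond-mat/0104199.

\bibitem[DK2]{DK2} N.~Datta, T.~Kennedy, \emph{Instability of interfaces in the antiferromagnetic XXZ chain at zero temperature}, Commun. Math. Phys. {\bf 236} (2003), 477--511; arXiv:math-ph/0208026.

\bibitem[DFPR]{DFPR} S.~Del Vecchio, J.~Fr\"ohlich, A.~Pizzo, A.~Ranallo, \emph{Low energy spectrum of the XXZ model coupled to a magnetic field}, arXiv:2306.02772.

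\bibitem[FS]{FS} C.~Fischbacher, G.~Stolz, \emph{The infinite XXZ quantum spin chain revisited: structure of low lying spectral bands and gaps}, arXiv:1309.1858.

\bibitem[Fr]{Fr} J.~Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and massless, scalar bosons}, Ann. Inst. H. Poincar\'e A {\bf 19} (1973), 1--103.

\bibitem[FP]{FP} J.~Fr\"ohlich, A.~Pizzo, \emph{Lie-Schwinger block-diagonalization and gapped quantum chains}, Commun. Math. Phys. {\bf 375} (2020), 2039--2069.

\bibitem[GDT]{GDT} S.~Grijalva, J.~De Nardis, V.~Terras, \emph{Open XXZ chain and boundary modes at zero temperature}, arXiv:1901.10932.

\bibitem[KT]{KT} J.~R.~Kirkwood, L.~E.~Thomas, \emph{Expansions and phase transitions for the ground state of quantum Ising lattice systems}, Commun. Math. Phys. {\bf 88} (1983), 569--580.

\bibitem[KN]{KN} T.~Koma, B.~Nachtergaele, \emph{The spectral gap of the ferromagnetic XXZ chain}, Lett. Math. Phys. {\bf 40} (1997), 1--16.

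\bibitem[NSY]{NSY} B.~Nachtergaele, R.~Sims, A.~Young, \emph{Quasi-locality bounds for quantum lattice systems. Part II. Perturbations of frustration-free spin models with gapped ground states}, Ann. Henri Poincar\'e {\bf 23} (2022), 393--511; arXiv:2010.15337.

\bibitem[Y1]{Y1} D.~A.~Yarotsky, \emph{Perturbations of ground states in weakly interacting quantum spin systems}, J. Math. Phys. {\bf 45} (2004), 2134--2152.

\bibitem[Y2]{Y2} D.~A.~Yarotsky, \emph{Quasi-particles in weak perturbations of non-interacting quantum lattice systems}, arXiv:math-ph/0411042.

\end{thebibliography}

\end{document}
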